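\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gh}{\mathfrak h}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
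\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Normal prepotentials]{Normal prepotentials for pseudo-hyperk\"ahler
and quaternionic K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bijection is constructed between the germs of pseudo-hyperk\"ahler structures of
signature $(4p,4q)$, framed at the base point, and a real vector space of convergent
power series, the normal prepotentials. The same space parametrises the framed germs of
pseudo-quaternionic K\"ahler structures of any prescribed scalar curvature. Analyticity
is not assumed, and both directions are explicit. The prepotential is an integral of the
curvature along complex null geodesics, and the metric is recovered from one matrix
equation on $\Sp_1$. The local isometry problem is thereby reduced, in every signature,
to a linear congruence, and the holonomy algebra of a pseudo-hyperk\"ahler metric is
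read off from its prepotential. This sharpens and extends the surjective
parametrisation of Devchand and Spiro.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the space of germs of pseudo-hyperk\"ahler metrics in
dimension $4n$, together with its quaternionic K\"ahler counterparts. Devchand and Spiro
\cite{DS} showed that every real analytic pseudo-hyperk\"ahler metric arises locally from
a single function on harmonic space, called a prepotential. Their parametrisation is a
surjection. A metric has many prepotentials, and deciding whether two prepotentials give
the same metric amounts to solving the isometry problem for the metrics themselves.
We replace this surjection by a bijection. We also extend it to non-zero scalar
curvature, a case which \cite{DS} proposes for future work.

Write the complexified tangent space at a point as $E\otimes H$, where $E=\bC^{2n}$ and
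$H=\bC^2$ carry their quaternionic structures $j$. Let $\cP$ be the real vector space of
germs at $0$ of holomorphic functions on $E\oplus H$ satisfying
\[
L(te,t^{-1}h)=t^4L(e,h),\qquad L(je,jh)=\overline{L(e,h)} .
\]
We call its elements \emph{normal prepotentials}. The curvature of a pseudo-hyperk\"ahler
or pseudo-quaternionic K\"ahler metric is determined by the scalar curvature and a field
$W$ of quartic forms on $E$. Using the frame which is parallel along the geodesics
through the base point, we put
\[
L^g(e,h)=\frac12\int_0^1t(1-t)^2\,W_{\exp(t\,e\otimes h)}(e,e,e,e)\,dt .
\]
The following statements are proved for all $n=p+q\ge1$.

\begin{itemize}[itemsep=6pt,leftmargin=22pt]
\item[A)] For each value of the scalar curvature, zero included, $g\mapsto L^g$ is a
bijection from the framed germs of smooth structures of signature $(4p,4q)$ onto $\cP$.
Its inverse is obtained by solving one matrix differential equation on $\Sp_1$, whose
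Hamiltonian is built from $L$.
\item[B)] For non-zero scalar curvature, two prepotentials give isometric germs exactly
when they lie in one orbit of $\Sp_1\times\Sp_{p,q}$. For zero scalar curvature, they do
so exactly when their Taylor coefficients, regarded as tensors on $\bR^{4p,4q}$, are
simultaneously congruent under $\mathrm O(4p,4q)$.
\item[C)] The complexified holonomy algebra of a pseudo-hyperk\"ahler germ is generated
by the Hessians of its normal prepotential.
\end{itemize}

\noindent
In short: \emph{the moduli space of germs of pseudo-hyperk\"ahler structures, and that of
pseudo-quaternionic K\"ahler metrics of any fixed non-zero scalar curvature, is the
quotient $\cP/(\Sp_1\times\Sp_{p,q})$ of a vector space by a linear action.}
All results are local, and nothing is asserted about completeness.

Prepotentials were introduced by Galperin, Ivanov, Ogievetsky and Sokatchev
\cite{GIOS1,GIOS2}. The idea of removing one of the two harmonics from a prepotential,
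order by order, is known in that literature as the normal gauge. Quaternionic K\"ahler
prepotentials were derived, in the language of field theory, in \cite{GIO}, and our
Hamiltonian \eqref{F} is of the type used there. The underlying geometry is the twistor
construction \cite{HKLR,LB,Sa}. Adamo, Mason and Sharma \cite{AMS} describe it by a
Hamiltonian deformation of $\bar\partial$, for any scalar curvature. They also remark
that a hyperk\"ahler Hamiltonian can be built from characteristic data on a light cone,
an idea going back to Newman \cite{Ne}.

That symmetrised derivatives of the curvature determine all the others is Penrose's
principle of exact sets \cite{PR}; related symmetrisations occur in Kapranov's work
\cite{Ka}. The generality of the metrics, in the sense of Cartan--K\"ahler theory, is
discussed by Bryant \cite{Br}. Friedrich \cite{Fr} and Ace\~na \cite{Ac} proved that
convergent null data parametrise the solutions of certain systems in dimension three.
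For a symmetric space $L^g$ is a multiple of the curvature quartic used in
\cite{AC,GIO}. Automatic analyticity is familiar from twistor theory, and we include a
proof only for completeness.

What we add is the convergent normal form, for all signatures and scalar curvatures,
with its closed formula, and the statements B and C. The main point is that $L^g$ is
\emph{exactly} the function which drives the matrix equation. A comparison of scaling
weights with $\Sp_1$-weights excludes all non-linear corrections, so that no infinite
sequence of gauge transformations has to be controlled.

\smallskip
\noindent{\it Structure of the paper.}
Sections \ref{basic} and \ref{qk} fix the notation, and Sect.\ \ref{main} states the main
theorems. Section \ref{harm} collects the facts about functions on $\Sp_1$ needed for the
proofs, which occupy Sect.\ \ref{exist}--\ref{iso}. Section \ref{recipe} summarises the
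construction. Analyticity is proved in the appendix.

\section{Basic notions}\label{basic}

\subsection{The Lie algebras $\gp_\lambda$}
Let $\omega$ and $\ve$ be the symplectic forms of $E=\bC^{2n}$ and $H=\bC^2$, both
extended by zero to $E\oplus H$. The space $V=E\otimes H$ carries the metric
$g_o=\omega\otimes\ve$ and an action of $\mathfrak g=\gsp(E)+\gsp(H)$. Fix
$\lambda\in\bC$. Each $x\in V$ defines an endomorphism $\hat x$ of $E\oplus H$, given for
$x=e\otimes h$ by
\begin{equation}\label{hat}
\hat x\,l=\ve(l,h)\,e\quad(l\in H),\qquad
\hat x\,f=\lambda\,\omega(f,e)\,h\quad(f\in E).
\end{equation}
For $a\in\mathfrak g$ and $x'=e'\otimes h'$ one finds $[a,\hat x]=\wh{ax}$ and
\begin{equation}\label{bracket}
[\hat x,\hat x']=\lambda\big(\omega(e,e')\,h\vee h'+\ve(h,h')\,e\vee e'\big),
\end{equation}
where $(e\vee e')f=\omega(e,f)e'+\omega(e',f)e$, and likewise on $H$. Hence
$\gp_\lambda:=\mathfrak g+\wh V$ is a Lie algebra. It consists of the endomorphisms $N$
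whose diagonal blocks lie in $\mathfrak g$ and which satisfy
$\ve(Nf,l)=\lambda\,\omega(Nl,f)$ for $f\in E$, $l\in H$. For $\lambda\neq0$ it is the
symplectic algebra of $\lambda\omega+\ve$. For $\lambda=0$ it is the algebra $\gp$
of \cite{DS}.

\subsection{Real structures}
Let $j$ denote antilinear maps of $E$ and of $H$ with $j^2=-1$, which carry $\omega$ and
$\ve$ to their complex conjugates. We require the hermitian form $\omega(e,je')$ to have
signature $(2p,2q)$, and $\ve(h,jh')$ to be positive. The fixed space $V^\tau$ of
$\tau=j\otimes j$ then has signature $(4p,4q)$. The elements of $\Sp(H)\times\Sp(E)$
commuting with $j$ form the group $G^\tau=\Sp_1\times\Sp_{p,q}$. We write
$Q_o=\gsp_1\subset\gso(V^\tau)$. The image of $G^\tau$ in $\mathrm O(V^\tau)$ is the
normaliser of $Q_o$.

\subsection{Harmonics and charge}
The group $\Sp_1$ acts simply transitively on
\[
U=\{u=(u_+,u_-)\in H\times H:\ u_-=ju_+,\ \ve(u_+,u_-)=1\}.
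\]
Let $du$ be the invariant probability measure. Invariant complex vector fields
$D_0,D_{\pm\pm}$ on $U$ are defined by
\[
D_0u_\pm=\pm u_\pm,\qquad D_{\pm\pm}u_\mp=u_\pm,\qquad D_{\pm\pm}u_\pm=0 .
\]
They satisfy $[D_{++},D_{--}]=D_0$. A function $\varphi$ has \emph{charge} $m$ if
$D_0\varphi=m\varphi$.

\section{qk-structures}\label{qk}

A quartic form $W\in S^4E^*$ defines elements $W_{e,e'}\in\gsp(E)$ by
$\omega(W_{e,e'}f,f')=W(e,e',f,f')$. We use the standard fact \cite{Sa} that the
algebraic curvature tensors on $V$ with values in $\gsp(E)$ are exactly the tensors
\begin{equation}\label{hkcurv}
(e\otimes h,\ e'\otimes h')\longmapsto\ve(h,h')\,W_{e,e'},\qquad W\in S^4E^* .
\end{equation}

\begin{definition}
A \emph{qk-structure with constant} $\lambda\in\bR$ consists of a smooth
pseudo-Riemannian metric $g$ on a manifold $M$ and a parallel subbundle
$Q\subset\gso(TM)$ with the following two properties.
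\begin{itemize}[leftmargin=22pt]
\item[a)] Every point has an \emph{adapted frame}, that is, a linear isometry from
$V^\tau$ to the tangent space which carries $Q_o$ to $Q$.
\item[b)] In adapted frames, the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is
\begin{equation}\label{curv}
R(x,x')=-[\hat x,\hat x']+\ve(h,h')\,W_{e,e'},\qquad W\in S^4E^*,
\end{equation}
for $x=e\otimes h$, $x'=e'\otimes h'$.
\end{itemize}
\emph{Holomorphic} qk-structures, with $\lambda\in\bC$, are defined in the same way,
with $(V,g_o,\gsp(H))$ as the model.
\end{definition}

For $n\ge2$, condition b) holds automatically for some constant $\lambda$ \cite{Sa}. For
$n=1$ it says that $g$ is Einstein and that its Weyl tensor vanishes on $Q$. The scalar
curvature is $8n(n+2)\lambda$. If $\lambda=0$, then $Q$ is flat and is locally spanned by
a parallel hypercomplex structure $(J_1,J_2,J_3)$. Thus $\lambda=0$ is the
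pseudo-hyperk\"ahler case and $\lambda\ne0$ the pseudo-quaternionic K\"ahler case.

\begin{definition}
A \emph{framed germ} is the germ of a qk-structure at a point $o$, together with an
adapted frame at $o$. The set of isomorphism classes of framed germs with constant
$\lambda$ is denoted by $\cM_\lambda$. The group $G^\tau$ acts on it by changing the frame.
\end{definition}

Isometries between germs are always understood to preserve the base points.

\begin{prop}\label{analytic}
Every qk-structure is real analytic in normal coordinates.
\end{prop}

This is proved in the appendix. A framed germ therefore extends to a holomorphic
qk-structure near $0\in V$. We write $W^k=(\nabla^kW)_o$. In the frame which is parallel
along the radial geodesics, $W$ is the holomorphic $S^4E^*$-valued function
\begin{equation}\label{radial}
\mathbf W(x)=\sum_{k\ge0}\frac1{k!}\,W^k(x,\dots,x;\,\cdot\,,\cdot\,,\cdot\,,\cdot\,).
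\end{equation}

\section{The main theorems}\label{main}

\subsection{Normal prepotentials}

\begin{definition}
Let $\cP^\bC$ be the space of series $L=\sum_{k\ge0}L_k$, with
$L_k\in S^{k+4}E^*\otimes S^kH^*$, such that
\[
|L_k(e,h)|\le c^{k+1}|e|^{k+4}|h|^k
\]
for some constant $c$ and some fixed norms on $E$ and $H$. A \emph{normal prepotential}
is an $L\in\cP^\bC$ with $L(je,jh)=\overline{L(e,h)}$. These form the space $\cP$.
\end{definition}

By the Cauchy estimates, this agrees with the description in the Introduction. To a real
or holomorphic framed germ we assign
\begin{equation}\label{Lg}
\begin{split}
L^g(e,h)&=\frac12\int_0^1t(1-t)^2\,\mathbf W(t\,e\otimes h)(e,e,e,e)\,dt\\
&=\sum_{k\ge0}\frac{k+1}{(k+4)!}\,W^k(e\otimes h,\dots,e\otimes h;\,e,e,e,e).
\end{split}
\end{equation}
The first line shows that $L^g\in\cP^\bC$. For a real germ each $W^k$ is real, so that
$L^g\in\cP$.

\begin{theo}\label{bijection}
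For every $\lambda\in\bR$ and all $p,q$, the map $g\mapsto L^g$ is a
$G^\tau$-equivariant bijection from $\cM_\lambda$ onto $\cP$. Its inverse is the map
$L\mapsto g_L$ of Theorem \ref{construct} below.
\end{theo}

In particular, the isomorphism classes of germs $(g,Q)$ are the $G^\tau$-orbits in $\cP$.
The isotropy group of $(g,Q)$ is the stabiliser of $L^g$ in $\Sp_1\cdot\Sp_{p,q}$.

\subsection{The bridge equation}
Let $\lambda\in\bC$ and $L\in\cP^\bC$. For $\zeta=(z,w)\in E\oplus H$ near $(0,u_+)$, put
\begin{equation}\label{F}
F(\zeta,u_-)=\rho^2L(z/\rho,u_-)=\sum_k\rho^{-k-2}L_k(z,u_-),\qquad\rho=\ve(w,u_-).
\end{equation}
Define $A=A(\zeta,u_-)\in\End(E\oplus H)$ through the Hessian $F''$ of $F$ in $\zeta$:
\begin{equation}\label{A}
\omega(Av,f)=F''(v,f),\qquad\ve(Av,l)=\lambda\,F''(v,l),
\end{equation}
for $v\in E\oplus H$, $f\in E$, $l\in H$. The symmetry of $F''$ gives $A\in\gp_\lambda$.
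A \emph{bridge} is a map $B=\exp\xi$, where $\xi=\xi(x,u)\in\gp_\lambda$ has charge $0$ and
\begin{equation}\label{bridge}
D_{++}B=A(Bu_+,u_-)\,B,\qquad\int_U\xi(x,u)\,du=\hat x .
\end{equation}
In what follows, $d$ is the exterior derivative in $x\in V$.

\begin{theo}\label{construct}
For $x$ near $0$, the problem \eqref{bridge} has a unique small solution $\xi$, and it is
holomorphic in $x$. There is a unique $V$-valued $1$-form $\theta$ near $0\in V$ with
\begin{equation}\label{theta}
\hat\theta\,u_+=\pr_E\big(B^{-1}dB\,u_+\big)\qquad\text{for all }u\in U,
\end{equation}
and $\theta_0=\Id$. The metric $g_L=g_o(\theta,\theta)$, with $\theta$ as an adapted
coframe, is a holomorphic qk-structure with constant $\lambda$. If $\lambda\in\bR$ and
$L\in\cP$, it restricts to a qk-structure of signature $(4p,4q)$ on $V^\tau$ near $0$.
\end{theo}

Smallness refers to the Sobolev norm of Sect.\ \ref{harm}. We frame $g_L$ by $\theta_0$.

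\begin{rem}
For $\lambda=0$ we have $Bu_+=(z,u_+)$, and \eqref{bridge} gives
$\omega(D_{++}z,\cdot)=\partial_zL(z,u_-)$. Up to conventions, this is the non-linear
bridge equation of \cite[Sect.\ 8]{DS} for the prepotential $L(z,u_-)$, taken over the
compact group. No reality condition is imposed in \cite{DS}, but one is needed. Indeed,
let $n=1$ and let $L$ be the fourth power of a non-zero linear form on $E$. By Step 2 of
Sect.\ \ref{param}, the holomorphic metric $g_L$ has curvature quartic $24L$ at the origin.
This curvature is non-zero and has norm zero, so it cannot come from a definite metric.
\end{rem}

\subsection{Holonomy and isometry classes}
The Hessian of $L_k$ in the variable $e$, at any point $(e,h)$, is an element of
$S^2E^*\simeq\gsp(E)$. Let $\gh_L$ be the complex Lie algebra generated by all these
Hessians, for all $k$.

\begin{theo}\label{holonomy}
For $\lambda=0$ and $L\in\cP$, the complexified holonomy algebra of the germ $g_L$ is
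$\gh_L$. Hence a subalgebra of $\gsp_{p,q}$ is the holonomy algebra of a
pseudo-hyperk\"ahler germ if and only if its complexification is $\gh_L$ for some
polynomial $L\in\cP$.
\end{theo}

A metric may carry several subbundles $Q$. For instance, the hypercomplex structure of one
factor of a pseudo-hyperk\"ahler product can be rotated independently of the other. So
Theorem \ref{bijection} does not yet classify the metrics themselves. To do so, polarise
$L_k$ and define a covariant tensor $\wh L_k$ of order $k+4$ on $V$ by
\begin{multline*}
\wh L_k(e_1\otimes h_1,\dots,e_k\otimes h_k;\ f_1\otimes l_1,\dots,f_4\otimes l_4)\\
=\ve(l_1,l_2)\,\ve(l_3,l_4)\,L_k(e_1,\dots,e_k,f_1,\dots,f_4;\,h_1,\dots,h_k).
\end{multline*}

\begin{theo}\label{isometry}
Let $\lambda\in\bR$ and $L,L'\in\cP$.
\begin{itemize}[leftmargin=22pt]
\item[i)] If $\lambda\ne0$, the germs $g_L$ and $g_{L'}$ are isometric if and only if
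$L'\in G^\tau L$.
\item[ii)] If $\lambda=0$, they are isometric if and only if there is a
$\gamma\in\mathrm O(V^\tau)$ with $\gamma^*\wh{L'}_k=\wh L_k$ for all $k$. When
$\gh_L=\gsp(E)$, this is equivalent to $L'\in G^\tau L$.
\end{itemize}
\end{theo}

Keeping $L$ fixed and varying $\lambda$ in Theorem \ref{bijection} gives:

\begin{cor}
Every pseudo-hyperk\"ahler germ $(g,Q)$ belongs to a canonical family
$(g_\lambda,Q_\lambda)_{\lambda\in\bR}$ of germs of qk-structures with scalar curvature
$8n(n+2)\lambda$, all with the same isotropy group. Up to isomorphism, every
pseudo-quaternionic K\"ahler germ belongs to exactly one such family.
\end{cor}

\section{Functions on $\Sp_1$}\label{harm}

Let $\cB$ be the Sobolev space of functions on $U$ with four derivatives in $L^2$. Since
$\dim U=3$, it is a Banach algebra contained in $C^2(U)$. Let $\cB_m$ be its subspace of
charge $m$.

\begin{lem}\label{Dlem}
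\begin{itemize}[leftmargin=22pt]
\item[a)] $\int_UD_{++}\varphi\,du=0$ for every $\varphi\in C^1(U)$. If $\varphi$ has
charge $m$ and $D_{++}\varphi=0$, then $\varphi$ is constant for $m=0$ and vanishes for
$m<0$.
\item[b)] For $m=0$ and $m=-1$, the operator $D_{++}$ has a bounded right inverse
$D_{++}^{-1}\colon\cB_{m+2}\to\cB_m$ whose values have mean zero.
\item[c)] For $P\in S^kH^*$ and $h\in H$,
\[
\int_U\ve(u_+,h)^kP(u_-)\,du=\frac{P(h)}{k+1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Invariant vector fields preserve $du$, which gives the first claim. By the Peter--Weyl
theorem, $L^2(U)$ is the orthogonal sum of the spaces of matrix coefficients of $S^\ell H$,
$\ell\ge0$. The charges in the $\ell$-th summand are $-\ell,-\ell+2,\dots,\ell$. There
$D_{++}$ maps the part of charge $m$ onto the part of charge $m+2$, multiplying norms by
$\frac12\sqrt{(\ell-m)(\ell+m+2)}$. For $m\le0$ this factor is at least $1$, except when
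$\ell=m=0$. This proves a) and b).

By Schur's lemma, the integral in c) is a fixed multiple of $P(h)$. Choose $h_1$ with
$\ve(h_1,jh_1)=1$ and put $h=jh_1$. Write $u_+=\alpha h_1+\beta h$, so that
$u_-=-\bar\beta h_1+\bar\alpha h$. For $P=\ve(h_1,\cdot)^k$ we have $P(h)=1$, and the
integral is $\int|\alpha|^{2k}du=1/(k+1)$.
\end{proof}

\section{The existence of bridges and metrics}\label{exist}
\centerline{\sc Proof of Theorem \ref{construct}}
\medskip

We first solve \eqref{bridge}, and then turn the solution into a Cartan connection.

\begin{lem}\label{solve}
For $x$ near $0$, the problem \eqref{bridge} has a unique small solution
$\xi(x)\in\cB_0\otimes\gp_\lambda$. It is holomorphic in $x$, and
$\xi=\hat x+O(|x|^2)$. Each Taylor coefficient of $\xi$ at $x=0$ is a polynomial in
$\lambda$ and finitely many $L_k$.
\end{lem}

\begin{proof}
If $\xi\in\cB_0\otimes\gp_\lambda$ is small and $(z,w)=(\exp\xi)u_+$, then $\|z\|=O(\|\xi\|)$
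and $\rho$ is close to $1$ in $\cB$. The sum of the moduli of the coefficients of $L_k$
grows at most geometrically in $k$. So the series for $A((\exp\xi)u_+,u_-)$ converges in
$\cB$ and is holomorphic in $\xi$. The contribution of $L_k$ is $O(\|\xi\|^{k+2})$. Since
$z$ has charge $1$ and $\rho$ has charge $0$, the function $F$ has charge $4$, and each
derivative in $\zeta$ lowers the charge by one. Hence $A$ has charge $2$.

By the formula for the derivative of $\exp$ and Lemma \ref{Dlem}, the problem
\eqref{bridge} is equivalent to
\begin{equation}\label{fixed}
\xi=\hat x+D_{++}^{-1}\Big(\frac{\ad\xi}{\exp(\ad\xi)-1}\,A\big((\exp\xi)u_+,u_-\big)\Big).
\end{equation}
The last term is holomorphic and of order $O(\|\xi\|^2)$, so the implicit function theorem
applies. Expanding \eqref{fixed} in $x$ determines the Taylor coefficients recursively,
and the coefficient of degree $m$ involves only $\lambda,L_0,\dots,L_{m-2}$.
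\end{proof}

Put $\Phi=Bu_+$. From now on $A$ and its derivatives in $\zeta$ are evaluated at
$(\Phi,u_-)$. For $v\in E\oplus H$ define
\[
C(v)=B^{-1}(\partial_{Bv}A)\,B\in\gp_\lambda .
\]
The function $C$ has charge $1$. By \eqref{A}, the expression $(\partial_vA)v'$ is given by
third derivatives of $F$, so it is symmetric in $v,v'$. Moreover $F$ is homogeneous of
degree $2$ in $\zeta$, so that $\partial_\Phi A=0$. Therefore
\begin{equation}\label{Csym}
C(v)v'=C(v')v,\qquad C(u_+)=0,\qquad C(v)u_+=0 .
\end{equation}
Let $C_-=D_{++}^{-1}C$. It has charge $-1$, takes values in $\gp_\lambda$, and satisfies
$C_-(v)v'=C_-(v')v$.

\begin{lem}\label{Cminus}
$C_-(u_+)=0$.
\end{lem}

\begin{proof}
The function $\kappa=C_-(u_+)$ has charge $0$, and $D_{++}\kappa=C(u_+)=0$. So it does not
depend on $u$. Put $P=B^{-1}D_{--}B$. We have $D_0B=0$ and $D_{--}u_-=0$, so
\eqref{bridge} gives
\[
D_{++}P=B^{-1}(D_{--}A)B=C(B^{-1}D_{--}\Phi)=C(Pu_++u_-).
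\]
By \eqref{Csym} it follows that $D_{++}(Pu_+)=0$. As $Pu_+$ has charge $-1$, it vanishes.
Hence $D_{++}P=C(u_-)$, and
\[
D_{++}\big(C_-(u_-)-P\big)=C(u_-)+\kappa-C(u_-)=\kappa .
\]
Integration over $U$ gives $\kappa=0$.
\end{proof}

Now define the $1$-forms
\begin{equation}\label{varpi}
\Theta=B^{-1}d\Phi=B^{-1}dB\,u_+,\qquad\varpi=B^{-1}dB-C_-(\Theta).
\end{equation}

\begin{lem}\label{cartan}
The $\gp_\lambda$-valued form $\varpi$ is independent of $u$ and satisfies
$\varpi u_+=\Theta$. Its curvature $\Omega=d\varpi+\varpi\wedge\varpi$ takes values in
$\gsp(E)$.
\end{lem}

\begin{proof}
By \eqref{bridge}, $D_{++}(B^{-1}dB)=B^{-1}(dA)B=C(\Theta)$. Hence
$D_{++}\Theta=C(\Theta)u_+=0$, and so $D_{++}\varpi=0$. Since $\varpi$ has charge $0$, it is
independent of $u$. By Lemma \ref{Cminus}, $C_-(\Theta)u_+=C_-(u_+)\Theta=0$, which gives
$\varpi u_+=\Theta$.

The symmetry of $C_-$ implies $C_-(\Theta)\wedge\Theta=0$. Therefore
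\[
d\Theta=-B^{-1}dB\wedge\Theta=-\varpi\wedge\Theta ,
\]
that is, $\Omega u_+=0$ for all $u$. So $\Omega$ annihilates $H$. An element of
$\gp_\lambda$ which annihilates $H$ lies in $\gsp(E)$.
\end{proof}

Write $\varpi=\Gamma+\hat\theta$, with $\Gamma$ taking values in $\mathfrak g$. Then
$\theta$ satisfies \eqref{theta}, which clearly determines it. At $x=0$ we have $C=0$ and
$dB=d\hat x$, so $\theta_0=\Id$. The $V$-component of $\Omega$ vanishes, which says that
$d\theta+\Gamma\wedge\theta=0$. Thus $\Gamma$ is the Levi-Civita connection of $g_L$, and it
preserves $\gsp(H)$. The $\mathfrak g$-component of $\Omega$ gives, in the frame dual to
$\theta$,
\[
R(x,x')=-[\hat x,\hat x']+\Omega(x,x').
\]
Both $R$ and the bracket term are algebraic curvature tensors, hence so is $\Omega$. By
\eqref{hkcurv} we obtain \eqref{curv}.

Finally, let $\lambda\in\bR$ and $L\in\cP$. Write $ju=(ju_+,ju_-)\in U$. The antilinear
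operation $\varphi\mapsto j^{-1}\varphi(ju)$ fixes the functions $u_\pm$, and therefore
commutes with $D_0$ and $D_{\pm\pm}$. We also have
\[
A(j\zeta,ju_-)=jA(\zeta,u_-)j^{-1},\qquad\wh{\tau x}=j\hat xj^{-1}.
\]
So $j^{-1}B(\tau x,ju)j$ solves \eqref{bridge}, and it equals $B(x,u)$ by uniqueness. By
\eqref{theta}, the restriction of $\theta$ to $V^\tau$ then takes values in $V^\tau$. It is
a real adapted coframe, and the theorem follows.\qed

\section{Parametrisation of framed germs}\label{param}
\centerline{\sc Proof of Theorem \ref{bijection}}
\medskip

Equivariance is clear from \eqref{Lg}. We show first that $g\mapsto L^g$ is injective, and
then that $L\mapsto g_L$ is a right inverse.

\medskip
\noindent{\bf Step 1: A framed germ is determined by its prepotential}

\smallskip
Each derivative slot of $W^k$ splits into an $E$-slot and an $H$-slot. So $W^k$ has $k+4$
$E$-slots and $k$ $H$-slots. Let $\Sigma^k$ be its symmetrisation over all $E$-slots and,
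separately, over all $H$-slots. By \eqref{Lg}, $\Sigma^k$ is $(k+4)!/(k+1)$ times the
polarisation of $L^g_k$. The next lemma is the exact set argument of \cite{PR} in our
setting.

\begin{lem}\label{recursion}
The tensor $W^k-\Sigma^k$ is a linear combination, with universal coefficients, of slot
permutations of the tensors
\[
\ve\otimes(W^i\circ W^{i'})\quad(i+i'=k-2),\qquad\lambda\,\ve\otimes\omega\otimes W^{k-2}.
\]
Here $\circ$ is any contraction, by means of $\omega$, of an $E$-slot of the first factor
with an $E$-slot of the second. In particular, $\Sigma^k$ is obtained from $W^k$ by
symmetrising the $H$-slots alone.
\end{lem}

\begin{proof}
The bracket term in \eqref{curv} is parallel. The second Bianchi identity, applied to
$f\otimes h$, $e\otimes h$, $e'\otimes h'$ with $\ve(h,h')=1$, therefore reads
\[
(\nabla_{f\otimes h}W)_{e,e'}=(\nabla_{e\otimes h}W)_{f,e'} .
\]
So $\nabla W$ is symmetric in its five $E$-slots. For $k\ge1$ it follows that $W^k$ is
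symmetric in its last five $E$-slots.

By the Ricci identity, \eqref{curv} and the Leibniz rule, exchanging two adjacent
derivative slots changes $W^k$ by a combination of the stated form. These exchanges and
the permutations of the last five $E$-slots generate the whole group
$\mathfrak S_{k+4}\times\mathfrak S_k$: by conjugation one obtains the transposition of any
$E$-slot with the last one, hence all of $\mathfrak S_{k+4}$, and then $\mathfrak S_k$.
Thus $W^k-\sigma W^k$ has the stated form for every $\sigma$ in this group, and we average
over $\sigma$. The last claim holds because symmetrising the $H$-slots kills any term
with a factor $\ve$.
\end{proof}

By induction, $\lambda$ and $L^g$ determine all $W^k$, and hence all $(\nabla^kR)_o$. Two
analytic metrics for which these tensors agree in given frames are isometric, by a map
which matches the frames \cite[Ch.\ VI, Thm.\ 7.2]{KN}. This map also matches the parallel
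bundles $Q$. By Proposition \ref{analytic}, injectivity follows.

\medskip
\noindent{\bf Step 2: The prepotential of $g_L$ is $L$}

\smallskip
We prove this for all $\lambda\in\bC$ and $L\in\cP^\bC$. Let $\Lambda_k(\lambda,L)$ be the
$k$-th term of $L^{g_L}$.

\begin{lem}\label{linear}
$\Lambda_k(\lambda,L)$ is a linear function of $L_k$ alone.
\end{lem}

\begin{proof}
By Lemma \ref{solve} and \eqref{theta}, the Taylor coefficients of $\theta$ are polynomials
in $\lambda$ and finitely many $L_i$. Since $\theta_0=\Id$, the same holds for $\Lambda_k$.
This polynomial has two symmetries.

First, for $s\in\Sp_1$, the bridge of $sL$ is $sB(s^{-1}x,s^{-1}u)s^{-1}$. So $\Lambda_k$ is
$\Sp_1$-equivariant.

Second, for $t\in\bC^*$ let $\delta=t\Id_E\oplus\Id_H$. Then $\delta^{-1}B(tx,u)\delta$ is
the bridge for the data
\[
\lambda'=t^2\lambda,\qquad L'(e,h)=t^{-2}L(te,h),\quad\text{that is,}\quad L'_i=t^{i+2}L_i .
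\]
Indeed, conjugation by $\delta$ carries $\wh{tx}\in\gp_\lambda$ to
$\hat x\in\gp_{\lambda'}$, and \eqref{A} gives
$A'(\zeta,u_-)=\delta^{-1}A(\delta\zeta,u_-)\delta$. The new coframe is $t^{-1}$ times the
pull-back of $\theta$ under $x\mapsto tx$. Hence
$\Lambda_k(\lambda',L')=t^{k+2}\Lambda_k(\lambda,L)$.

Consider a non-zero multihomogeneous component of $\Lambda_k$, of type
$\lambda^rL_{i_1}\cdots L_{i_m}$. The second symmetry gives
\[
i_1+\dots+i_m=k+2-2(r+m).
\]
By the first, the component yields a non-zero $\Sp_1$-equivariant linear map
\[
S^{i_1}H^*\otimes\dots\otimes S^{i_m}H^*\longrightarrow S^kH^* .
\]
Comparing highest weights, we get $i_1+\dots+i_m\ge k$. Hence $r+m\le1$.

If $L=0$, then $B=\exp\hat x$ and $\varpi=B^{-1}dB$, so $\Omega=0$ and $W=0$. Thus no
component has $m=0$. This leaves only $m=1$, $r=0$, $i_1=k$.
\end{proof}

It remains to compute the linear map. We may take $\lambda=0$ and work to first order in
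$L$. All our $\gp_0$-valued objects then lie in $\gsp(E)+\wh V$, and a superscript $E$ will
denote the diagonal block acting on $E$. To order zero we have
\[
B=1+\hat x,\qquad\Phi=(\hat xu_+,u_+),\qquad\rho=1,\qquad\Theta=d\hat x\,u_+\in E .
\]
To first order, for $f,f',f''\in E$,
\[
\omega\big(C^E(f)f',f''\big)=(\partial_f\partial_{f'}\partial_{f''}L)(\hat xu_+,u_-),
\qquad\Gamma=dB^E-C^E_-(d\hat x\,u_+),
\]
and $R=d\Gamma$. Fix $u$ and evaluate $R$ on $e\otimes u_+$ and $f\otimes u_-$. By
\eqref{hat}, the corresponding endomorphisms send $u_+$ to $0$ and to $f$. So, for every $u$,
\[
W_{e,f}=-\partial_{e\otimes u_+}C_-^E(f),
\]
where the derivative is taken in $x$. On the other hand,
\[
D_{++}\big(\partial_{e\otimes u_-}C^E_-(f)\big)
=\partial_{e\otimes u_+}C_-^E(f)+\partial_{e\otimes u_-}C^E(f).
\]
Integrating over $U$ gives $W_{e,f}=\int_U\partial_{e\otimes u_-}C^E(f)\,du$. Hence, to first
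order,
\[
W_x(e,e,e,e)=\int_U(\partial_e^4L)(\hat xu_+,u_-)\,du .
\]
For $x=e\otimes h$ we have $\hat xu_+=\ve(u_+,h)e$, and Lemma \ref{Dlem} c) yields
\[
W_{e\otimes h}(e,e,e,e)=\sum_k(k+4)(k+3)(k+2)\,L_k(e,h).
\]
As $W$ is itself of first order, its covariant derivatives agree to this order with its
ordinary derivatives. So \eqref{Lg} gives
\[
\Lambda_k=\frac{k+1}{(k+4)!}\;k!\,(k+4)(k+3)(k+2)\,L_k=L_k .
\]
By Lemma \ref{linear}, this identity is exact and holds for every $\lambda$. Together with
Theorem \ref{construct}, it proves surjectivity and identifies the inverse map.\qed

\section{Holonomy and isometries}\label{iso}
\centerline{\sc Proof of Theorems \ref{holonomy} and \ref{isometry}}
\medskip

The holonomy algebra of an analytic germ is spanned by the values of the tensors
$(\nabla^kR)_o$ \cite[Ch.\ II--III]{KN}. We denote its complexification by $\gh$.

\begin{proof}[Proof of Theorem \ref{holonomy}]
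Since $\lambda=0$, the matrix $A$ takes values in the subalgebra $\gh_L+\wh V$ of $\gp_0$.
Equation \eqref{fixed} can therefore be solved within this subalgebra. Then $C$, $C_-$ and
$\varpi$ take values in it as well. So $\Gamma$ takes values in $\gh_L$, and
$\gh\subset\gh_L$.

Conversely, by Theorem \ref{bijection} and Lemma \ref{recursion}, the Hessian of $L_k$ at
$(e,h)$ is a non-zero multiple of
$W^k(e\otimes h,\dots,e\otimes h;\,e,e,\cdot\,,\cdot)$. This is a value of $(\nabla^kR)_o$,
so $\gh_L\subset\gh$. For the last claim, note that finitely many $L_k$ already generate
$\gh_L$.
\end{proof}

For an endomorphism $a$ and a covariant tensor $T$, let $a^{(r)}T$ be the tensor obtained by
inserting $a$ in the $r$-th slot. For $a\in\End E$, let $a^*$ be the $\omega$-adjoint.
Suppose that $W\in S^4E^*$ and that $a$ commutes with all $W_{e,e'}$. Then
$a^{(3)}W=a^{*(4)}W$. By symmetry, $a^{(r)}W=a^{*(s)}W$ whenever $r\ne s$. As there are more
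than two slots, this implies
\begin{equation}\label{balance}
a^{(r)}W=a^{(s)}W=a^{*(s)}W\qquad\text{for all }r,s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{isometry} i)]
Let $(g,Q)$ and $(g,Q')$ be germs of qk-structures with the same metric and $\lambda\ne0$.
By Theorem \ref{bijection}, it suffices to find an isometry of $g$ carrying $Q$ to $Q'$. We
identify $Q$ and $Q'$ with their fibres at $o$.

By \eqref{curv}, $R(e\otimes h,e'\otimes h)=-\lambda\,\omega(e,e')\,h\vee h$. So $Q$ lies in
the holonomy algebra. Being parallel, it is an ideal there. The same holds for $Q'$. Both are
simple, so they coincide or commute, and we may assume that they commute.

Then $T_oM$ is a module over $\bH\otimes_\bR\bH\simeq\End_\bR\bH$. Hence
$T_oM=Y\otimes_\bR\bH$ for some real vector space $Y$, with $Q$ and $Q'$ acting by left and
right multiplication. The metric is invariant under both, so it is a tensor product of a
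metric on $Y$ with the standard one. Quaternionic conjugation on the second factor is
therefore a linear isometry $\sigma$ which exchanges $Q$ and $Q'$.

An algebraic curvature tensor whose values commute with both $Q$ and $Q'$ must vanish.
Indeed, relative to $Q$ it is given by a quartic $W$. A non-zero $a\in Q'$ is an invertible
element of $\gsp(E)$, so $a^*=-a$, and \eqref{balance} gives $W=0$.

For $k\ge1$ this applies to $(\nabla^kR)_o$ with its derivative slots filled. It also applies
to $R_o-\sigma^*R_o$, because both terms have the form \eqref{curv} relative to $Q$ and
relative to $Q'$. Thus $\sigma$ preserves all $(\nabla^kR)_o$, and it extends to the required
isometry.
\end{proof}

For $\lambda=0$ the key fact is the following.

\begin{lem}\label{indep}
Let $\lambda=0$. The tensors $\wh{L^g}_k$, transported to $T_oM$ by the frame, depend only on
the metric $g$ and not on $Q$.
\end{lem}

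\begin{proof}
Fix $Q$, and let $\cA\subset\End E$ be the commutant of $\gh$. It is stable under
$a\mapsto a^*$. Call a tensor $T$ \emph{balanced} if, for every $a\in\cA$, the tensor
$a^{(r)}T$ is the same for all $E$-slots $r$.

We claim that every $W^k$ is balanced. By \eqref{balance}, it is balanced in its last four
slots, where $a$ and $a^*$ act in the same way. Assume the claim for smaller $k$. Then
$W^i\circ W^{i'}$, $i+i'=k-2$, is balanced: $a$ can be moved to the contracted slot of one
factor, passes to the other factor as $a^*$, and acts there as $a$. By Lemma
\ref{recursion}, $W^k-\Sigma^k$ is balanced. So $\Sigma^k$ is balanced in its last four slots
and hence, being symmetric, in all of them. This proves the claim.

Let $\cT$ be the space of balanced covariant tensors of order $k+4$ on $V$. It contains
$T=(\nabla^kR)_o$, written with all indices lowered. Insertions in different slots commute.
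It follows that $\cT$ is stable under insertions of elements of $\cA$ and of $\End H$, and
that $\cA$ acts on $\cT$ through a \emph{commutative} algebra $\bar\cA$.

Let $(J_\alpha)$ be a hypercomplex basis of $Q$. The operator
\[
P_{rs}=\tfrac12\Big(1-\sum_{\alpha=1}^3J_\alpha^{(r)}J_\alpha^{(s)}\Big)
\]
exchanges the $H$-factors of the slots $r$ and $s$. By Lemma \ref{recursion},
$\wh{L^g}_k$ is obtained from $T$ by applying a universal polynomial in the $P_{rs}$,
$r<s\le k$. So it suffices to show that a second structure $Q'$, with basis $(J'_\alpha)$,
gives the same operators $P_{rs}$ on $\cT$.

The $J'_\alpha$ commute with $\gh$, so they lie in $\cA\otimes\End H$. Their images in
$\bar\cA\otimes\End H$ are commutators. They are therefore trace-free, of the form
$\sum_\beta a_{\alpha\beta}\otimes J_\beta$ with $a_{\alpha\beta}\in\bar\cA$. The
anticommutation relations say that the matrix $a=(a_{\alpha\beta})$ satisfies $aa^T=1$. Over a
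commutative ring this implies $a^Ta=1$. Hence, on $\cT$,
\[
\sum_\alpha J'^{(r)}_\alpha J'^{(s)}_\alpha
=\sum_{\alpha,\beta,\gamma}a_{\alpha\beta}\,a_{\alpha\gamma}\,J_\beta^{(r)}J_\gamma^{(s)}
=\sum_\beta J_\beta^{(r)}J_\beta^{(s)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{isometry} ii)]
If $g_L$ and $g_{L'}$ are isometric, Lemma \ref{indep} shows that the differential of an
isometry is a suitable $\gamma$.

Conversely, suppose that $\gamma^*\wh{L'}_k=\wh L_k$ for all $k$. Regard the last two slots of
these tensors as an element of $\gso(V)$. The values of $\wh{L'}_k$ commute with $Q_o$, so
those of $\wh L_k$ commute with $\gamma^{-1}Q_o\gamma$. The latter values generate $\gh_L$. By
Theorem \ref{holonomy}, $\gamma^{-1}Q_o\gamma$ commutes with the holonomy of $g_L$. It
therefore extends to a parallel bundle $Q'$, and $(g_L,Q')$ is a qk-structure with constant
$0$. Frame it by $\gamma^{-1}$. By Lemma \ref{indep}, its prepotential has the tensors
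$(\gamma^{-1})^*\wh L_k=\wh{L'}_k$, so it equals $L'$. By Theorem \ref{bijection}, $g_L$ is
isometric to $g_{L'}$.

Finally, if $\gh_L=\gsp(E)$, then $Q_o$ is the whole commutant of the holonomy in
$\gso(V^\tau)$. So $Q$ is unique, and Theorem \ref{bijection} gives the last claim.
\end{proof}

\section{Construction of a metric from its normal prepotential}\label{recipe}

Let $\lambda\in\bR$ and $L\in\cP$ be given. The proofs above amount to the following
procedure.

\smallskip
\noindent{\bf Step 1.} {\it Form the Hessian matrix.}
Compute $F$ from \eqref{F} and $A$ from \eqref{A}.

\smallskip
\noindent{\bf Step 2.} {\it Find the bridge.}
Iterate \eqref{fixed}, starting from $\xi=\hat x$. For small $x$ the iteration is a
contraction. Put $B=\exp\xi$.

\smallskip
\noindent{\bf Step 3.} {\it Read off the coframe.}
The form $\pr_E(B^{-1}dB\,u_+)$ is linear in $u_+$ and equals $\hat\theta u_+$.

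\smallskip
\noindent{\bf Step 4.} {\it Restrict to the real slice.}
The metric is $g_o(\theta,\theta)$ on the linear subspace $V^\tau$. Its scalar curvature is
$8n(n+2)\lambda$, and its Levi-Civita connection is the $\mathfrak g$-part of the form $\varpi$
in \eqref{varpi}.

\smallskip
In the opposite direction, the normal prepotential of a given framed germ is the
integral \eqref{Lg}.

\appendix
\section{Analyticity of qk-structures}
\centerline{\sc Proof of Proposition \ref{analytic}}
\medskip

It suffices to find local coordinates in which $g$ is analytic. The exponential map and
parallel transport, and hence $Q$, are then analytic as well.

\subsection{The case $\lambda=0$}
Let $\eta=\mathrm{diag}(\eta_1,\dots,\eta_n)$, with $p$ entries $1$ and $q$ entries $-1$.
Choose $J_1$-holomorphic Darboux coordinates $z^1,\dots,z^{2n}$ for the holomorphic
symplectic form. Using a quaternionic orthonormal basis at $o$, we may arrange that this form
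has the constant matrix
\[
S=\begin{pmatrix}0&\eta\\-\eta&0\end{pmatrix},
\]
and that a suitably normalised K\"ahler potential $\phi$ has complex Hessian
$N=(\phi_{a\bar b})$ equal to $\mathrm{diag}(\eta,\eta)$ at $o$. The identity $J_2^2=-1$ then
reads $NSN^T=S$. Its entry $(a,a+n)$ is
\[
\sum_{b=1}^n\eta_b\big(\phi_{a\bar b}\,\phi_{a+n,\overline{b+n}}
-\phi_{a,\overline{b+n}}\,\phi_{a+n,\bar b}\big)=\eta_a .
\]
The linearisation of the left side at $o$ is
$\psi\mapsto\psi_{a\bar a}+\psi_{a+n,\overline{a+n}}$, whatever the sign of $\eta_a$. Sum over
$a$ and take the real part. The result is a scalar equation, polynomial in the second
derivatives of $\phi$, whose linearisation at $o$ is a multiple of the Euclidean Laplacian.
A smooth solution of an analytic equation is analytic near any point where the linearisation
is elliptic \cite{Mo}. So $\phi$, and hence $g$, is analytic near $o$.

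\subsection{The case $\lambda\ne0$}
We pass to Swann's cone \cite{Sw}. In a local adapted coframe $\theta$ with Levi-Civita form
$\Gamma$, put $\varpi=\Gamma+\hat\theta$. By \eqref{curv}, the curvature of $\varpi$
annihilates $H$. Let $\bH^*$ be the group of invertible endomorphisms $b$ of $H$ which commute
with $j$. On $M\times\bH^*$, the form $\Xi=db+\varpi b$ is a coframe with values in the real
part of $\mathrm{Hom}(H,E\oplus H)$, and
\[
d\Xi+\varpi\wedge\Xi=0 .
\]
Since $\varpi$ preserves $j$ and the symplectic form $\lambda\omega+\ve$, this coframe defines
a pseudo-hyperk\"ahler metric $\tilde g$. By the first case, $\tilde g$ is analytic.

Right multiplication by $\bH^*$ acts by homotheties. Its generators $Z$ satisfy
$\nabla^2_{X,Y}Z=R(X,Z)Y$, a linear ordinary differential equation along geodesics, so they
are analytic. The local orbit space $M$ thus inherits an analytic structure. Let $Z_0$ generate
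the real dilations. Then $g$ is induced by a constant multiple of
$\tilde g/\tilde g(Z_0,Z_0)$ on the orthogonal complement of the orbits. Hence $g$ is
analytic.\qed

\begin{thebibliography}{99}

\bibitem{Ac} A.\,E.\ Ace\~na, {\it Minimal data at a given point of space for solutions to
certain geometric systems}, arXiv:1001.2230.

\bibitem{AMS} T.\ Adamo, L.\ Mason and A.\ Sharma, {\it Twistor sigma models for quaternionic
geometry and graviton scattering}, arXiv:2103.16984.

\bibitem{AC} D.\,V.\ Alekseevsky and V.\ Cort\'es, {\it Classification of indefinite
hyper-K\"ahler symmetric spaces}, arXiv:math/0007189.

\bibitem{Br} R.\,L.\ Bryant, {\it Classical, exceptional, and exotic holonomies: a status
report}, S\'emin.\ Congr.\ {\bf 1}, Soc.\ Math.\ France (1996), 93--165.

\bibitem{DS} C.\ Devchand and A.\ Spiro, {\it On pseudo-hyperk\"ahler prepotentials},
J.\ Math.\ Phys.\ {\bf 57} (2016), 102501; arXiv:1502.07588.

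\bibitem{Fr} H.\ Friedrich, {\it Static vacuum solutions from convergent null data expansions
at space-like infinity}, Ann.\ Henri Poincar\'e {\bf 8} (2007), 817--884.

\bibitem{GIO} A.\ Galperin, E.\ Ivanov and O.\ Ogievetsky, {\it Harmonic space and quaternionic
manifolds}, Ann.\ Phys.\ {\bf 230} (1994), 201--249; arXiv:hep-th/9212155.

\bibitem{GIOS1} A.\ Galperin, E.\ Ivanov, V.\ Ogievetsky and E.\ Sokatchev, {\it Gauge field
geometry from complex and harmonic analyticities. II. Hyper-K\"ahler case}, Ann.\ Phys.\
{\bf 185} (1988), 22--45.

\bibitem{GIOS2} A.\ Galperin, E.\ Ivanov, V.\ Ogievetsky and E.\ Sokatchev, {\it Harmonic
Superspace}, Cambridge University Press, 2001.

\bibitem{HKLR} N.\,J.\ Hitchin, A.\ Karlhede, U.\ Lindstr\"om and M.\ Ro\v cek,
{\it Hyperk\"ahler metrics and supersymmetry}, Comm.\ Math.\ Phys.\ {\bf 108} (1987), 535--589.

\bibitem{Ka} M.\ Kapranov, {\it Rozansky--Witten invariants via Atiyah classes}, Compositio
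Math.\ {\bf 115} (1999), 71--113.

\bibitem{KN} S.\ Kobayashi and K.\ Nomizu, {\it Foundations of Differential Geometry}, Vol.\ I,
Interscience, 1963.

\bibitem{LB} C.\ LeBrun, {\it Quaternionic-K\"ahler manifolds and conformal geometry}, Math.\
Ann.\ {\bf 284} (1989), 353--376.

\bibitem{Mo} C.\,B.\ Morrey, {\it On the analyticity of the solutions of analytic non-linear
elliptic systems of partial differential equations. I}, Amer.\ J.\ Math.\ {\bf 80} (1958),
198--218.

\bibitem{Ne} E.\,T.\ Newman, {\it Heaven and its properties}, Gen.\ Relativity Gravitation
{\bf 7} (1976), 107--111.

\bibitem{PR} R.\ Penrose and W.\ Rindler, {\it Spinors and Space-Time}, Vol.\ 1, Cambridge
University Press, 1984.

\bibitem{Sa} S.\ Salamon, {\it Quaternionic K\"ahler manifolds}, Invent.\ Math.\ {\bf 67} (1982),
143--171.

\bibitem{Sw} A.\ Swann, {\it HyperK\"ahler and quaternionic K\"ahler geometry}, Math.\ Ann.\
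{\bf 289} (1991), 421--450.

\end{thebibliography}

\end{document}
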